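\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newcommand{\stot}{\sigma_{\text{tot}}}

\begin{document}

\title{Optimal bounds on entropy production inferred without knowledge of the hidden topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Driven molecular systems dissipate free energy through degrees of freedom that experiments cannot resolve. Their entropy production rate (EPR) can be bounded by searching for the least dissipative Markov network that reproduces the observed transitions and waiting times. This search is non-convex, and it requires the hidden topology. Here, we show that the search over all networks, of any size, reduces to a single finite convex problem. Its value is a lower bound on the EPR for every topology, and it converges, with an explicit error, to the best bound that the data allow. For dwell-time statistics, we derive an explicit bound and prove that it is the exact optimum for given transition rates, mean dwell times, and variances. On a time-symmetric benchmark whose reported bounds differ by a factor of 27, our result fixes the minimal EPR to within 11\%. Finally, we show that assuming a simpler hidden topology can overestimate the EPR by an arbitrarily large factor.
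\end{abstract}

\maketitle

\section{Introduction}

Single-molecule experiments can follow a motor, an enzyme, or an ion channel one transition at a time. Stochastic thermodynamics relates such trajectories to the entropy production rate (EPR), which measures the free energy spent to keep the system away from equilibrium \cite{seifert2012}. A detector, however, usually assigns many microscopic states to the same signal. Hidden cycles can then dissipate any amount of energy, and only a lower bound on the EPR can be inferred \cite{seifert2026}.

Many such bounds are known. Thermodynamic uncertainty relations use the fluctuations of a current \cite{barato2015,gingrich2016}. Kullback-Leibler divergence (KLD) estimators compare the observed trajectory with its time reverse \cite{roldan2010}, and have been extended to waiting times \cite{martinez2019,vandermeer2022,harunari2022}, trajectory snippets \cite{vandermeer2023}, and hidden excursions \cite{gu2026}. A time-symmetric signal can also reveal dissipation, because equilibrium restricts the shape of the dwell-time distributions \cite{tu2008}. Pietzonka and Coghi derived tight bounds from the precision of a sequence of ticks \cite{pietzonka2024}.

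The best possible bound is the smallest EPR among all the networks that reproduce the data. Ehrich studied this minimum for a known number of hidden states \cite{ehrich2021}. Skinner and Dunkel reduced it to a finite problem for two-step transition rates \cite{skinner2021a}, and evaluated it numerically for the variance of one dwell time \cite{skinner2021b}. Nitzan, Ghosal, and Bisker combined transition rates with $n$ moments of the conditional waiting times, obtaining a hierarchy of estimators $\sigma_{\text{opt}}^{(n)}$ \cite{nitzan2023}. Their approach assumes a known topology and relies on a non-convex numerical search, which approaches the minimum from above. They asked whether a simpler topology can always be assumed in place of the true one.

Recently, Aznagulov proved that the minimum is attained at any fixed number of states, and showed by example that additional states can lower the EPR of a given observed process \cite{aznagulov2026}. That work also gives a bound valid for any number of states, based on the relative entropy between a dwell-time density and the completely monotone densities. On its benchmark, this bound and the best known network differ by a factor of 27, and the global optimization over networks is left open.

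In this paper, we remove both the topology assumption and the non-convexity. We construct one finite network on which a convex problem bounds the EPR of every system, with an explicit distance from the optimal bound. We then derive an explicit bound from dwell times, which solves the second-moment problem of Ref.~\cite{skinner2021b} exactly and extends it to any number of observed states. Lastly, we answer the question of Ref.~\cite{nitzan2023} in the negative, for the 4-state system studied there.

The model is defined in section~\ref{sec:model}. Section~\ref{sec:results} presents the convex estimator (\ref{sec:convex}), the dwell-time bound (\ref{sec:dwell}), two examples (\ref{sec:examples}), the accuracy of the estimator (\ref{sec:accuracy}), and the failure of a simpler model (\ref{sec:simple}). Section~\ref{sec:conclusion} concludes, and the proofs are given in the appendices.

\section{Model}\label{sec:model}

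By a \emph{network} we mean an irreducible continuous-time Markov chain on finitely many states $i$, each assigned to one of at least two coarse-grained states $I$. The transition rates are $w_{ij}$, the escape rates are $\lambda_i=\sum_{j\ne i}w_{ij}$, and the rate matrix acts on functions as $(\bm Wf)(i)=\sum_jw_{ij}[f(j)-f(i)]$.

As in Ref.~\cite{nitzan2023}, we use the steady-state probabilities $\pi_i$ and the mass rates $n_{ij}=\pi_iw_{ij}$, with $n_{ii}=0$. The mass rates are conserved,
\begin{equation}
\sum_jn_{ij}=\sum_jn_{ji}.\label{eq:cons}
\end{equation}
Conversely, positive probabilities and conserved mass rates on a connected graph define a network. With $k_{\text B}=1$, the EPR is
\begin{equation}
\stot=\sum_{i<j}(n_{ij}-n_{ji})\log\frac{n_{ij}}{n_{ji}},\label{eq:epr}
\end{equation}
which we assume to be finite for the true system $\mathcal S$. It is a convex function of the mass rates. By the log-sum inequality, it does not increase when states are merged and their mass rates are added. We also use
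\begin{equation}
(a-b)\log\frac ab\ge\frac{2(a-b)^2}{a+b}.\label{eq:quad}
\end{equation}

The observer sees the sequence of coarse-grained states and the time spent in each. This gives the probabilities $\pi_I$, the rates $n_{IJ}$ and $n_{IJK}$ of the sequences $I\to J$ and $I\to J\to K$, and the distribution $\psi_{IJK}(t)$ of the time spent in $J$ during the latter. A tilde denotes a Laplace transform in time.

\section{Results}\label{sec:results}

\subsection{Bounding the EPR for an unknown topology}\label{sec:convex}

\subsubsection{Linear equations for the observed statistics}

A \emph{word} of length $\ell\ge0$ is a list
\begin{equation}
\omega=(J_1,s_1;\dots;J_\ell,s_\ell;K)
\end{equation}
of coarse-grained states, consecutive ones distinct, and of Laplace variables $s_k\ge0$. For $i\in J_1$, let $u_\omega(i)$ be the average of $e^{-\sum_ks_kt_k}$ over trajectories starting at $i$, where $t_k$ is the time spent in $J_k$. A trajectory counts as zero unless its observed sequence begins with $J_1,\dots,J_\ell,K$. We set $u_\omega=0$ outside $J_1$. For $\ell=0$, $u_{(K)}$ is the indicator of $K$. In all cases $0\le u_\omega\le1$.

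For $I$ different from the first state of $\omega$, the quantity
\begin{equation}
n_{I\omega}=\sum_{i\in I}\sum_jn_{ij}u_\omega(j)\label{eq:data}
\end{equation}
is a time average along the observed trajectory. Length zero gives $n_{IK}$, and length one gives $n_{IJK}\tilde\psi_{IJK}(s)$. Longer words record correlations between successive waiting times.

Write $\omega=(J,s;\omega')$. For trial functions $x_\omega$ that vanish outside the first state of their word, define the residual at $i\in J$,
\begin{equation}
\begin{split}
\rho_\omega(i)={}&\sum_jn_{ij}\left[x_\omega(j)+x_{\omega'}(j)-x_\omega(i)\right]\\
&-s\,\pi_i\,x_\omega(i).
\end{split}\label{eq:res}
\end{equation}
Conditioning on the first jump shows that the residuals vanish for $x=u$. Once the values of $u$ are fixed, both Eq.~\ref{eq:data} and Eq.~\ref{eq:res} are \emph{linear} in $\pi_i$ and $n_{ij}$. We therefore label the states by these values and optimize over the probabilities and mass rates only.

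Labeling states by their predictions is an idea from computational mechanics \cite{crutchfield1989} and predictive state representations \cite{littman2001}. Merging states to lower the EPR underlies Ref.~\cite{skinner2021a}. A convex program with fixed labels was used in Ref.~\cite{aznagulov2026} to construct networks for one family of processes, which bounds the minimum from above. Here we show that a fixed finite set of labels bounds it from below, for all networks at once.

\subsubsection{Formulating a convex optimization problem}

Fix a finite set of words that contains all words of length zero, and contains $\omega'$ whenever it contains $(J,s;\omega')$. Let $m$ be the largest length, and let $\bar s>0$ be no smaller than any Laplace variable used. The data are $\pi_I>0$ and $n_{I\omega}$. For a tolerance $\epsilon\ge0$, the optimal bound is
\begin{equation}
\sigma_\star(\epsilon)=\inf_{\mathcal R}\left\{\stot(\mathcal R)\,\middle|\,\pi_I^{\mathcal R}=\pi_I,\ |n_{I\omega}^{\mathcal R}-n_{I\omega}|\le\epsilon\right\},
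\end{equation}
where $\mathcal R$ runs over networks of every size and topology.

Choose an integer $M\ge1$, and let $d_J$ be the number of words of positive length that start with $J$. The \emph{universal network} has one node $a\in J$ for each way of assigning a label
\begin{equation}
x_\omega(a)\in\{0,1/M^2,2/M^2,\dots,1\}
\end{equation}
to these $d_J$ words. We also set $x_{(J)}(a)=1$, and $x_\omega(a)=0$ for words that do not start with $J$. Any two nodes may be connected. Define
\begin{equation}
\Gamma=\bar s+\sum_{I\ne J}(n_{IJ}+\epsilon),\quad \eta=\frac{5\Gamma}{M},\quad\delta=(m+2)\eta .
\end{equation}

Our estimator $\sigma_M(\epsilon)$ is the infimum of Eq.~\ref{eq:epr} over $\pi_a\ge0$ and $n_{ab}\ge0$ on the universal network, subject to
\begin{subequations}\label{eq:prog}
\begin{gather}
\sum_bn_{ab}=\sum_bn_{ba},\qquad\sum_{a\in I}\pi_a=\pi_I,\\
\sum_{a\in J}|\rho_\omega(a)|\le\eta\quad\text{for each }\omega=(J,s;\omega'),\\
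\Big|\sum_{a\in I}\sum_bn_{ab}x_\omega(b)-n_{I\omega}\Big|\le\epsilon+\eta .
\end{gather}
\end{subequations}
The labels are constants, so this is a finite convex problem. Every local minimum is global, and every feasible point of its Lagrange dual certifies a lower bound.

\begin{theorem}\label{th:main}
For every $M\ge1$ and $\epsilon\ge0$,
\begin{equation}
\sigma_\star(\epsilon+\delta)\le\sigma_M(\epsilon)\le\sigma_\star(\epsilon).\label{eq:sandwich}
\end{equation}
In particular, $\sigma_M(\epsilon)\le\stot(\mathcal S)$ for every system $\mathcal S$ that matches the data within $\epsilon$.
\end{theorem}

The proof is in Appendix~\ref{app:A}. The difficulty is that hidden transitions can be arbitrarily fast, so rounding the labels can create arbitrarily large residuals. We first remove the fast dynamics without increasing the EPR, and only then round and merge.

The proof also shows how many hidden states are needed. Any network can be replaced by one with
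\begin{equation}
\sum_J(M^2+1)^{d_J}\label{eq:size}
\end{equation}
states, with no larger EPR and with statistics changed by at most $\delta=O(1/M)$. Neither number depends on the size or the hidden rates of the original network.

\subsection{An explicit bound from dwell times}\label{sec:dwell}

Unconditional dwell times can be treated without a grid. Let $\nu_J=\sum_{I\ne J}n_{IJ}$ be the rate of visits to $J$, let $\psi_J(t)$ be the density of their durations, and let $\tau_J=\pi_J/\nu_J$ be its mean. Two functions measure the departure of $\psi_J$ from an exponential,
\begin{subequations}
\begin{align}
\chi_J(s)&=(1+s\tau_J)\,\tilde\psi_J(s),\\
z_J(s)&=\frac{1-\chi_J(s)}{s\tau_J-1+\tilde\psi_J(s)} .
\end{align}
\end{subequations}
An exponential gives $\chi_J=1$ and $z_J=0$. The limiting values are $\chi_J(0)=1$ and
\begin{equation}
\chi_J(\infty)=\tau_J\psi_J(0),\qquad z_J(0)=\frac{2\tau_J^2}{\langle t_J^2\rangle}-1 .
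\end{equation}

For two opposite mass rates, we call their sum the \emph{traffic}, and the ratio of their difference to their sum the \emph{bias}. An edge with traffic $c$ and bias $r$ produces entropy at the rate $c\,g(r)$, where
\begin{equation}
g(r)=r\log\frac{1+r}{1-r}.
\end{equation}
We introduce one variable $r_{IJ}=r_{JI}$ for each observed link with traffic $c_{IJ}=n_{IJ}+n_{JI}>0$, and set
\begin{equation}
q_J=\frac1{2\nu_J}\sum_Ic_{IJ}\,r_{IJ}^2 .
\end{equation}

\begin{theorem}\label{th:dwell}
For each $J$, choose $z_J=z_J(s)$ with $0\le s<\infty$ and $\chi_J=\chi_J(s')$ with $0\le s'\le\infty$. Every network satisfies $\stot\ge\sigma_{\rm dw}$, where
\begin{equation}
\sigma_{\rm dw}=\inf_{r}\Bigg[\sum_{I<J}c_{IJ}\,g(r_{IJ})+\sum_{J:\,z_J>0}\frac{4\nu_Jz_Jq_J}{q_J-z_J}\Bigg],\label{eq:dw}
\end{equation}
subject to $q_J>z_J$ whenever $z_J>0$, and to
\begin{subequations}
\begin{gather}
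|n_{IJ}-n_{JI}|/c_{IJ}\le r_{IJ}<1,\label{eq:c1}\\
\sum_Ic_{IJ}\sqrt{1-r_{IJ}^2}\le2\nu_J\sqrt{\chi_J}.\label{eq:c2}
\end{gather}
\end{subequations}
For $z_J=z_J(0)$ and $\chi_J=1$, the value $\sigma_{\rm dw}$ is exactly the infimum of the EPR over all networks with the given $\pi_J$, $n_{IJ}$, and $\langle t_J^2\rangle$.
\end{theorem}

The bound is derived in Appendix~\ref{app:B}, and the saturating networks are constructed in Appendix~\ref{app:C}. The problem is convex in the variables $\sqrt{1-r_{IJ}^2}$.

The first sum in Eq.~\ref{eq:dw} is the dissipation on the edges between coarse-grained states, and the second bounds the dissipation inside them. Constraint~\ref{eq:c2} expresses that short visits can be suppressed only by biasing the edges that enter and leave a state, even when their currents cancel in $n_{IJ}-n_{JI}$.

\subsection{Examples}\label{sec:examples}

\subsubsection{Two observed states}

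For a signal that switches between $A$ and $B$, we have $n_{AB}=n_{BA}=\nu$, and a single variable remains:
\begin{equation}
\frac{\stot}{\nu}\ge\inf_r\Bigg[2g(r)+\sum_{J:\,z_J>0}\frac{4z_Jr^2}{r^2-z_J}\Bigg],\label{eq:two}
\end{equation}
with $r^2\ge1-\chi_J$ and $r^2>z_J$ for $J=A,B$.

With $z_J=z_J(0)$ and $\chi_J=1$, Eq.~\ref{eq:two} is the exact value of the second-moment estimator $\sigma_T^{(2)}$ defined in Ref.~\cite{skinner2021b}. That work imposed only the variance in $A$, wrote the bound as $2\nu\Lambda$, and computed $\Lambda$ numerically on small networks. Theorem~\ref{th:dwell} gives, for $z=z_A(0)>0$,
\begin{equation}
\Lambda=\min_{\sqrt z<r<1}\left[g(r)+\frac{2zr^2}{r^2-z}\right].\label{eq:Lambda}
\end{equation}

The special case $z_A(0)=z_B(0)$, $\chi_J=1$, is algebraically equivalent to the bound of Pietzonka and Coghi for time-symmetric ticks, Eq.~(40) of Ref.~\cite{pietzonka2024}. Their saturating networks, which contain a long and weakly biased chain, are the prototype of ours. Theorem~\ref{th:dwell} adds unequal variances, observed currents, any number of observed states, finite $s$, and constraint~\ref{eq:c2}.

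\subsubsection{3-state ring}

We consider a ring of three states with clockwise rates $1$ and counterclockwise rates $k<1$. One state is observed as $A$, and the other two are lumped into $B$. The observed process is time-symmetric, so the KLD of the trajectory vanishes, although the ring has $\stot=(1-k)\log(1/k)$. This is the benchmark of Ref.~\cite{aznagulov2026}, where $k$ is called $q$.

All three probabilities equal $1/3$, so $\nu=(1+k)/3$ and $\tau_B=2/(1+k)$. The two states of $B$ are entered with probabilities $1/(1+k)$ and $k/(1+k)$, and their exit rates to $A$ are $k$ and $1$. Their mean exit times are $(2+k)/(1+k+k^2)$ and $(1+2k)/(1+k+k^2)$. Hence,
\begin{equation}
\psi_B(0)=\frac{2k}{1+k},\qquad\langle t_B^2\rangle=\frac{6}{1+k+k^2}.
\end{equation}
With $r_0=(1-k)/(1+k)$, these give $\chi_B(\infty)=1-r_0^2$ and $z_B(0)=r_0^2/3$.

On the allowed range $r\ge r_0$, the derivative of the bracket in Eq.~\ref{eq:two} with respect to $r^2$ is at least $4-4z_B^2/(r^2-z_B)^2\ge3$. The minimum is therefore at $r_0$. Every network that generates this observed process obeys
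\begin{equation}
\stot\ge\frac23(1-k)\left[\log\frac1k+\frac{1-k}{1+k}\right].\label{eq:ring}
\end{equation}

\begin{table}[b]
\caption{\label{tab}Bounds on the minimal EPR of the observed process of the 3-state ring. The second column is the larger of the two lower bounds in Table~1 of Ref.~\cite{aznagulov2026}. The last column is an upper bound on the minimum.}
\begin{ruledtabular}
\begin{tabular}{llll}
$k$ & Ref.~\cite{aznagulov2026} & Eq.~\ref{eq:ring} & EPR of the ring\\
\hline
0.01 & 0.1417 & 3.686 & 4.560\\
0.05 & 0.1025 & 2.470 & 2.846\\
0.2 & 0.0326 & 1.213 & 1.288\\
0.5 & 0.00594 & 0.3421 & 0.3466\\
0.8 & 0.00079 & 0.04456 & 0.04463
\end{tabular}
\end{ruledtabular}
\end{table}

Equation~\ref{eq:ring} recovers more than two thirds of the EPR of the ring for every $k$ (Table~\ref{tab}). The recovered fraction is $1-r_0^2/9+O(r_0^4)$, so the ring is asymptotically optimal among all networks near equilibrium.

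For $k=1/20$, Ref.~\cite{aznagulov2026} places the minimum between $0.1025$ and $2.7362$, the latter from an explicit seven-state network. Equation~\ref{eq:ring} raises the lower end to $2.470$. The variance alone, through Eq.~\ref{eq:Lambda}, would give about $1.71$. As $k\to0$, the variance bound stays finite, since $z_B(0)\le1/3$, whereas Eq.~\ref{eq:ring} diverges.

\subsection{Accuracy and optimality of the estimator}\label{sec:accuracy}

Suppose that the measured $n_{I\omega}$ are within $\epsilon/2$ of their true values, and that $M$ is large enough that $2\delta<\epsilon$. Then (Appendix~\ref{app:A})
\begin{equation}
0\le\sigma_\star(\epsilon)-\sigma_M(\epsilon)\le\frac{10(m+2)\Gamma}{M\epsilon}\,\stot(\mathcal S).\label{eq:rate}
\end{equation}
Thus, at a fixed experimental tolerance, our estimator converges to the optimal bound as $1/M$. The $\pi_I$ may also be allowed to vary within positive error intervals, since the constructions behind Theorem~\ref{th:main} leave them unchanged.

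For exact data, let $F$ be any estimator that is valid for all networks and is lower semicontinuous in the statistics. By Eq.~\ref{eq:sandwich}, there are networks $\mathcal R_M$ whose statistics converge to the data and whose EPR exceeds $\sigma_M(0)$ by a vanishing amount. Since $F(\mathcal R_M)\le\stot(\mathcal R_M)$,
\begin{equation}
F(\mathcal S)\le\liminf_{M\to\infty}\sigma_M(0)\le\stot(\mathcal S).\label{eq:dominate}
\end{equation}
The same argument applies when the set of words grows with $M$, provided that $\delta\to0$ and $F$ is lower semicontinuous under the convergence of each statistic included. In particular, no valid bound that is a continuous function of these statistics, or a supremum of such functions, can exceed the limit of $\sigma_M$.

\subsection{Failure of a simple model}\label{sec:simple}

Reference~\cite{nitzan2023} found numerically that $\sigma_{\text{opt}}^{(1)}$, computed with two hidden states, remained below the EPR of systems with more hidden states. This estimator minimizes the EPR at fixed $\pi_I$, $n_{IJ}$, $n_{IJK}$, and mean waiting times $\langle t_{IJK}\rangle$.

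Consider two Markovian states, $1$ and $2$, and one lumped state $H$. For $I,K\in\{1,2\}$, define the matrices $N_{IK}=n_{IHK}$ and $T_{IK}=n_{IHK}\langle t_{IHK}\rangle$.

\begin{theorem}\label{th:simple}
Suppose that $n_{12}=n_{21}$, $N_{12}=N_{21}>0$, $\det\bm N>0$, and $T_{12}\ne T_{21}$. Every network with these statistics and at most two hidden states has
\begin{equation}
\stot\ge\frac{2\det\bm N}{\nu_H}\left(\frac{T_{12}-T_{21}}{\pi_H}\right)^2>0 .\label{eq:gap}
\end{equation}
Networks with five hidden states reproduce the same $\pi_I$, $n_{IJ}$, $n_{IJK}$, and $\langle t_{IJK}\rangle$ exactly, with arbitrarily small EPR.
\end{theorem}

The hypotheses hold for the 4-state system in Fig.~2 of Ref.~\cite{nitzan2023} at its stalling force (Appendix~\ref{app:D}). If the data come from one of the larger networks, $\sigma_{\text{opt}}^{(1)}$ with two hidden states exceeds the true EPR by an arbitrarily large factor.

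The reason is that rare, long-lived states can set the mean waiting times at almost no entropic cost. The positive value of $\sigma_{\text{opt}}^{(1)}$ at stalling therefore rests on the assumed topology. Such states have little effect on Laplace transforms, which is why we use the latter in Theorem~\ref{th:main}.

\section{Conclusion}\label{sec:conclusion}

We have reduced the search for the least dissipative network, over all topologies, to a finite convex problem. The resulting estimator is a valid bound at every resolution and converges to the optimal one. A simple model with a guessed topology has no such guarantee. For dwell times, we obtained an explicit bound that is exact for second-moment data and nearly closes the gap on the 3-state ring.

Three limitations remain. First, the universal network grows exponentially with the number of words (Eq.~\ref{eq:size}). We have not implemented it, and all the values of our bounds quoted above are evaluations of explicit formulas. Second, when the topology is truly known, the estimators of Ref.~\cite{nitzan2023} use additional information and can exceed $\sigma_\star$. Third, optimality in Eq.~\ref{eq:dominate} refers to networks that match the data arbitrarily well. We have not shown that the limit equals the minimum over networks that reproduce the entire observed process exactly.

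\appendix

\section{The universal network}\label{app:A}

\subsection{Small residuals imply accurate statistics}

Consider a network and trial functions with $x_{(K)}=u_{(K)}$ and $\sum_i|\rho_\omega(i)|\le\eta$ for all words of positive length. Let $d_\omega=x_\omega-u_\omega$. For $\omega=(J,s;\omega')$ and $i\in J$, Eq.~\ref{eq:res} gives
\begin{equation}
\pi_i(\lambda_i+s)d_\omega(i)=\sum_jn_{ij}[d_\omega(j)+d_{\omega'}(j)]-\rho_\omega(i).
\end{equation}
Take absolute values, drop the term $s$, and sum over $i\in J$. By Eq.~\ref{eq:cons}, $\pi_i\lambda_i=\sum_jn_{ji}$, so the transitions inside $J$ cancel between the two sides. With
\begin{equation}
\Phi_\omega=\sum_{i\notin J}\sum_{j\in J}n_{ij}|d_\omega(j)|,
\end{equation}
we obtain
\begin{equation}
\Phi_\omega\le\sum_{i\in J}\sum_jn_{ij}|d_{\omega'}(j)|+\eta\le\Phi_{\omega'}+\eta .
\end{equation}
Since $\Phi_{(K)}=0$, we have $\Phi_\omega\le m\eta$. Replacing $u$ by $x$ in Eq.~\ref{eq:data} therefore changes each statistic by at most $m\eta$.

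Now take any point that satisfies Eq.~\ref{eq:prog}. Add a small constant to every $n_{ab}$ with $a\ne b$, and mix $\pi_a$ slightly with a positive distribution that has the same $\pi_I$. The result is a network. No term of Eq.~\ref{eq:epr} has increased, and the constraints are violated by an arbitrarily small amount. Its true statistics are within $\epsilon+(m+1)\eta+o(1)\le\epsilon+\delta$ of the data. This proves the left inequality in Eq.~\ref{eq:sandwich}.

\subsection{Removing the fast dynamics}

For the right inequality, let $\mathcal R$ match the data within $\epsilon$. Let $\mu_i$ be the total rate from $i$ to other coarse-grained states, and $\nu_{\text{obs}}=\sum_i\pi_i\mu_i$. Then $\bar s+\nu_{\text{obs}}\le\Gamma$. Define the diagonal matrix $\bm\kappa$ with entries $\kappa_i=M(\bar s+\mu_i)$, and
\begin{equation}
\bm R=(\bm\kappa-\bm W)^{-1}\bm\kappa,\qquad\hat{\bm W}=\bm\kappa(\bm R-\mathbb I).
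\end{equation}
The stochastic matrix $\bm R$ describes the system sampled at random times, at rate $\kappa_i$ in state $i$. The rate matrix $\hat{\bm W}$ is a state-dependent form of the Yosida approximation \cite{ethier1986}. Direct multiplication gives
\begin{subequations}
\begin{gather}
\bm\pi^T\bm\kappa(\bm\kappa-\bm W)^{-1}=\bm\pi^T,\label{eq:id1}\\
\hat{\bm W}(\mathbb I-\bm\kappa^{-1}\bm W)=\bm W.\label{eq:id2}
\end{gather}
\end{subequations}
By Eq.~\ref{eq:id1}, $\hat{\bm W}$ has the same steady state as $\bm W$. Its mass rates, $\hat n_{ij}=\pi_i\kappa_iR_{ij}$ for $i\ne j$, are conserved and satisfy
\begin{equation}
\sum_{i\ne j}\hat n_{ij}\le\sum_i\pi_i\kappa_i\le M\Gamma .\label{eq:act}
\end{equation}

To compare the EPRs, we use the snippet argument of Ref.~\cite{vandermeer2023}. Expanding the inverse in a geometric series writes $\pi_i\kappa_iR_{ij}$ as a sum over paths $\gamma=(i_0,\dots,i_L)$ from $i$ to $j$, with weights
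\begin{equation}
n(\gamma)=\pi_{i_0}\kappa_{i_0}\kappa_{i_L}\frac{\prod_{l=1}^Lw_{i_{l-1}i_l}}{\prod_{l=0}^L(\kappa_{i_l}+\lambda_{i_l})}.
\end{equation}
For the reversed path $\bar\gamma$, we have $n(\gamma)/n(\bar\gamma)=\prod_ln_{i_{l-1}i_l}/n_{i_li_{l-1}}$. The weighted number of jumps $i\to j$, summed over all paths, is
\begin{equation}
[\bm\pi^T\bm\kappa(\bm\kappa-\bm W)^{-1}]_i\,w_{ij}\,[\bm R\bm 1]_j=n_{ij}.\label{eq:count}
\end{equation}
Hence,
\begin{equation}
\stot(\mathcal R)=\sum_\gamma n(\gamma)\log\frac{n(\gamma)}{n(\bar\gamma)}\ge\sum_{i\ne j}\hat n_{ij}\log\frac{\hat n_{ij}}{\hat n_{ji}},\label{eq:paths}
\end{equation}
by the log-sum inequality at fixed end points. A path between different coarse-grained states contains an observed transition. Equation~\ref{eq:count} thus also shows that the total mass rate $\hat n$ between coarse-grained states is at most $\nu_{\text{obs}}$.

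\subsection{Choosing the labels}

We first note that $|(\bm Wu_\omega)(i)|\le\bar s+\mu_i$. Outside the first state $J$ of $\omega$, this quantity lies in $[0,\mu_i]$. Inside $J$, it equals $-\mu_i$ for length zero. For positive length, it equals $su_\omega-\bm Wu_{\omega'}\in[-\mu_i,\bar s]$, because the residual of $u$ vanishes.

Therefore $e_\omega=\bm\kappa^{-1}\bm Wu_\omega$ satisfies $|e_\omega|\le1/M$, and Eq.~\ref{eq:id2} reads
\begin{equation}
\hat{\bm W}(u_\omega-e_\omega)=\bm Wu_\omega .\label{eq:transfer}
\end{equation}
Define $y_\omega(i)=(1-s/\kappa_i)u_\omega(i)$, where $s$ is the first Laplace variable of $\omega$, and $y_{(K)}=u_{(K)}$. Then $0\le y_\omega\le1$ and $|y_\omega-u_\omega|\le1/M$.

For $\omega=(J,s;\omega')$, let
\begin{equation}
\Delta=y_\omega+y_{\omega'}-(u_\omega-e_\omega)-(u_{\omega'}-e_{\omega'}).
\end{equation}
Inside $J$, we have $e_\omega+e_{\omega'}=su_\omega/\kappa_i$, so $\Delta=0$. Outside $J$, we have $|\Delta|\le3/M$. By Eq.~\ref{eq:transfer}, the residual of $y$ with the mass rates $\hat n$ is
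\begin{equation}
s\pi_i[u_\omega(i)-y_\omega(i)]+\sum_{j\notin J}\hat n_{ij}\Delta(j).
\end{equation}
Its absolute values sum to at most $3\Gamma/M$.

For $I$ different from the first state of $\omega$, multiply Eq.~\ref{eq:transfer} by $\pi_i$, sum over $i\in I$, and use the conservation of $\hat n$:
\begin{equation}
\sum_{i\in I,\,j}\hat n_{ij}u_\omega(j)-n_{I\omega}^{\mathcal R}=\!\!\sum_{i\in I,\,j\notin I}\!\![\hat n_{ij}e_\omega(j)-\hat n_{ji}e_\omega(i)].
\end{equation}
The right side is at most $\Gamma/M$ in absolute value. Replacing $u$ by $y$ on the left adds at most $\Gamma/M$.

\subsection{Rounding and merging}

Round each $y_\omega(i)$ to the nearest multiple of $1/M^2$. By Eq.~\ref{eq:act}, the summed residuals grow by at most $(M\Gamma+\bar s)/M^2\le2\Gamma/M$, and so remain below $\eta$. Each statistic changes by at most $\Gamma/M^2$, so its total change is below $\eta$.

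Finally, merge the states that have the same coarse-grained state and the same rounded labels, adding their probabilities and mass rates. Transitions within a merged node contribute zero to Eq.~\ref{eq:res}. The residual of a node is thus the sum of the residuals of its states, and the statistics are unchanged. Assigning zero probability and mass rates to unused nodes, we obtain a point that satisfies Eq.~\ref{eq:prog} with EPR at most $\stot(\mathcal R)$. This completes the proof of Theorem~\ref{th:main}.

\subsection{Rate of convergence}

Let $\mathcal R$ match the data within $\epsilon+\delta$, and set $\theta=2\delta/\epsilon<1$. Form the disjoint union of $\mathcal R$ and $\mathcal S$, with their probabilities and mass rates multiplied by $1-\theta$ and $\theta$, respectively. The statistics and the EPR combine linearly, so the error is at most
\begin{equation}
(1-\theta)(\epsilon+\delta)+\theta\epsilon/2=\epsilon-\theta\delta<\epsilon .
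\end{equation}
Join the two parts by an edge with equal, small mass rates in both directions. This produces no entropy. The error stays below $\epsilon$, because the $u_\omega$ solve nonsingular linear equations and so change continuously. Thus, $\sigma_\star(\epsilon)\le\sigma_\star(\epsilon+\delta)+\theta\,\stot(\mathcal S)$. Together with Eq.~\ref{eq:sandwich}, this gives Eq.~\ref{eq:rate}.

\section{The dwell-time bound}\label{app:B}

\subsection{Edges between coarse-grained states}

Write $r=\tanh v$ and $p=\sqrt{1-r^2}=1/\cosh v$. Then
\begin{equation}
-\frac{dg}{dp}=2\left(\cosh v+\frac v{\sinh v}\right).
\end{equation}
The bracket increases with $v$, since its derivative is $\cosh v\,(\sinh v\cosh v-v)/\sinh^2v$. Therefore, $g$ is a decreasing convex function of $p$.

For a given network, define $r_{IJ}\ge0$ so that $c_{IJ}\,g(r_{IJ})$ is the EPR of all the microscopic edges $e$ between $I$ and $J$. Let $r_e$ be their biases, and let an overbar denote the average weighted by their traffic $c_e$. Jensen's inequality gives
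\begin{equation}
\overline{\sqrt{1-r_e^2}}\ge\sqrt{1-r_{IJ}^2},\quad\text{hence}\quad\overline{r_e^2}\le r_{IJ}^2 .\label{eq:jensen}
\end{equation}
Constraint~\ref{eq:c1} follows, because $|n_{IJ}-n_{JI}|/c_{IJ}\le\overline{|r_e|}$.

From now on, fix $J$ and drop its subscript from $\nu$, $\tau$, $\psi$, $q$, $z$, and $\chi$. Sums over $e$ run over the edges that leave $J$. Let $a_e$ and $b_e$ be the inward and outward mass rates, so $\sum_ea_e=\sum_eb_e=\nu$. Let $c_e=a_e+b_e$ and $j_e=a_e-b_e$. For a function $f$, we write $f_e$ for its value at the end of $e$ inside $J$. Mass conservation gives
\begin{equation}
\sum_ej_ef_e=\sum_{i,j\in J}n_{ij}(f_i-f_j).\label{eq:parts}
\end{equation}

\subsection{The constraint from short visits}

For $s>0$, let $u_i$ be the average of $e^{-st}$, where $t$ is the time to leave $J$ from $i$, and set $u=1$ outside $J$. Then
\begin{equation}
s\pi_iu_i=\sum_jn_{ij}(u_j-u_i),\qquad\sum_ea_eu_e=\nu\tilde\psi(s).\label{eq:u}
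\end{equation}
Let $B=\nu^{-1}\sum_eb_e/u_e$ and $P=B\tilde\psi(s)$. Divide the first equation by $\nu u_i$ and sum over $i\in J$. Using $u_j/u_i-1\ge\log(u_j/u_i)$ on the internal edges, then Eq.~\ref{eq:parts}, and then Jensen's inequality, we find
\begin{equation}
1+s\tau\ge B+\frac1\nu\sum_e(b_e-a_e)\log u_e\ge B-\log P.
\end{equation}
Since $\tilde\psi\le1$, this yields
\begin{equation}
\chi(s)\ge P-\tilde\psi(s)\log P\ge\min(P,1).
\end{equation}
The Cauchy-Schwarz inequality bounds $(\sum_e\sqrt{a_eb_e}/\nu)^2$ both by $P$ and by $1$, and therefore by $\chi(s)$. Because $2\sqrt{a_eb_e}=c_e\sqrt{1-r_e^2}$, Eq.~\ref{eq:jensen} now gives constraint~\ref{eq:c2}. The cases $s=0$ and $s=\infty$ follow as limits.

\subsection{Dissipation inside a coarse-grained state}

Let $x_i=(1-u_i)/s$, which vanishes outside $J$. At $s=0$, it is the mean time to leave $J$. For $i\in J$,
\begin{equation}
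\sum_jn_{ij}(x_i-x_j)=\pi_i(1-sx_i).\label{eq:x}
\end{equation}
Define $X=\sum_i\pi_ix_i$ and
\begin{equation}
\mathcal A=\sum_ea_ex_e,\qquad\mathcal E=\frac12\sum_{i,j}n_{ij}(x_i-x_j)^2 .
\end{equation}
Summing Eq.~\ref{eq:x} over $i\in J$, first as it stands and then multiplied by $x_i$, gives
\begin{subequations}
\begin{gather}
\mathcal A=\pi_J-sX,\\
\mathcal E=X-s\sum_i\pi_ix_i^2\le X\mathcal A/\pi_J ,
\end{gather}
\end{subequations}
where we used $\sum_i\pi_ix_i^2\ge X^2/\pi_J$. By Eq.~\ref{eq:u}, $\mathcal A=\nu[1-\tilde\psi(s)]/s$. Eliminating $X$, we obtain
\begin{equation}
1+z(s)\le\frac{\mathcal A^2}{\nu\mathcal E}.\label{eq:z}
\end{equation}
At $s=0$, this is an equality, with $\mathcal A=\pi_J$ and $\mathcal E=X=\nu\langle t_J^2\rangle/2$.

Next, let $\bar x=\sum_ec_ex_e/2\nu$ and $Q=\sum_ej_ex_e$, and define
\begin{subequations}
\begin{gather}
V=\sum_ec_e(x_e-\bar x)^2,\\
E=\sum_{i<j\in J}(n_{ij}+n_{ji})(x_i-x_j)^2 .
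\end{gather}
\end{subequations}
Then $\mathcal A=\nu\bar x+Q/2$ and $2\mathcal E=2\nu\bar x^2+V+E$.

We bound $Q$ in two ways by the Cauchy-Schwarz inequality. Since $\sum_ej_e=0$, and $\sum_ej_e^2/c_e\le2\nu q$ by Eq.~\ref{eq:jensen}, we have $Q^2\le2\nu qV$. From Eqs.~\ref{eq:parts} and \ref{eq:quad}, we have $Q^2\le\sigma_JE/2$, where $\sigma_J$ is the EPR of the edges inside $J$.

If $q=0$ or $\sigma_J=0$, then $Q=0$ and Eq.~\ref{eq:z} gives $z\le0$. Otherwise, define $\zeta$ by $1/\zeta=1/q+4\nu/\sigma_J$. The two bounds give $\mathcal E\ge\nu\bar x^2+Q^2/(4\nu\zeta)$, and so
\begin{equation}
\mathcal A^2=(\nu\bar x+Q/2)^2\le\nu(1+\zeta)\,\mathcal E .
\end{equation}
Thus $z\le\zeta$. For $z>0$, this means $q>z$ and $\sigma_J\ge4\nu zq/(q-z)$. Adding the EPRs of all the links and of all the coarse-grained states proves $\stot\ge\sigma_{\rm dw}$.

\section{Networks that saturate the bound}\label{app:C}

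Take $z_J=z_J(0)$, $\chi_J=1$, and any admissible $r_{IJ}$. By continuity, we may assume that the left inequality in Eq.~\ref{eq:c1} is strict.

Realize each observed link by two microscopic edges of bias $r_{IJ}$, directed $I\to J$ and $J\to I$, with traffic
\begin{equation}
\frac12\left[c_{IJ}\pm\frac{n_{IJ}-n_{JI}}{r_{IJ}}\right],
\end{equation}
respectively. They reproduce $n_{IJ}$ and $n_{JI}$, and their EPR is $c_{IJ}\,g(r_{IJ})$. Give each edge its own two end states.

Fix $J$. Each end state $i\in J$ has a traffic $c_i$ and a net inflow $j_i=c_ir_i$, where $r_i\ne0$ is now signed. We have
\begin{equation}
\sum_ic_i=2\nu,\quad\sum_ic_ir_i=0,\quad\sum_ic_ir_i^2=2\nu q .
\end{equation}
Call $i$ a source if $r_i>0$ and a sink if $r_i<0$. Choose $z'$ with $\max(z,0)<z'<q$, and set $\alpha=z'/q$ and $\beta=\alpha/(1-\alpha)$.

Connect each source $i$ to each sink $k$ by a separate chain of $L$ edges. Each edge of this chain carries the current $f_{ik}=j_i|j_k|/\sum_{j_l>0}j_l$ and has bias $\beta(r_i-r_k)/L$. For large $L$, all mass rates on these edges are positive, and mass is conserved at every state. As $L\to\infty$, the internal EPR tends to
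\begin{equation}
2\beta\sum_{i,k}f_{ik}(r_i-r_k)=4\nu q\beta=\frac{4\nu z'q}{q-z'} .\label{eq:chain}
\end{equation}

Set $x_i=1+\alpha r_i$ at the end states, interpolate linearly along the chains, and set $x=0$ outside $J$. On each edge of a chain, the traffic times the decrease of $x$ is $(1-\alpha)f_{ik}$. We define the probabilities by $\pi_i=\sum_jn_{ij}(x_i-x_j)$.

These probabilities are positive. At a source, every term is positive. Inside a chain, $\pi_i$ is the current times the decrease of $x$ per edge. At a sink, the mass rate up each chain is at most half of its traffic, so
\begin{equation}
\begin{split}
\pi_k&\ge\frac{c_k}2\left[(1+|r_k|)(1-\alpha|r_k|)-(1-\alpha)|r_k|\right]\\
&=\frac{c_k}2(1-\alpha r_k^2)>0 .
\end{split}
\end{equation}
By Eq.~\ref{eq:x}, $x$ is then the mean time to leave $J$. We find $\mathcal A=\nu(1+\alpha q)$ and
\begin{equation}
\mathcal E=\nu(1+\alpha^2q)+\nu q\alpha(1-\alpha)=\nu(1+\alpha q).
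\end{equation}
Equality in Eq.~\ref{eq:z} gives $z(0)=\alpha q=z'$. Rescaling the probabilities in $J$ matches $\pi_J$, and changes neither $z(0)$ nor the EPR.

It remains to lower $z(0)$ from $z'$ to $z$. Attach a dead-end state to any $i\in J$, with mass rate $\xi$ in both directions, and move a probability $\pi'<\pi_i$ from $i$ to it. The old values of $x$ still solve Eq.~\ref{eq:x}, with the value $x_i+\pi'/\xi$ at the new state. The EPR, $\pi_J$, and $n_{IJ}$ are unchanged, while $X=\nu\langle t_J^2\rangle/2$ grows by $\pi'^2/\xi$. A suitable $\xi$ gives the required second moment.

Doing this for every $J$, and letting $L\to\infty$ and $z'\to\max(z,0)$ in Eq.~\ref{eq:chain}, completes the proof of Theorem~\ref{th:dwell}.

\section{Two versus five hidden states}\label{app:D}

For a hidden state $j$, let $f_j(K)$ be the probability that the current visit to $H$ ends in $K$, and let $b_j(I)$ be the steady-state probability that it began from $I$. The Markov property gives
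\begin{subequations}
\begin{align}
N_{IK}&=\sum_{j\in H}n_{Ij}f_j(K),\label{eq:N}\\
T_{IK}&=\sum_{j\in H}\pi_jb_j(I)f_j(K).\label{eq:T}
\end{align}
\end{subequations}

\subsection{Two hidden states}

By Eq.~\ref{eq:T}, $T_{12}-T_{21}=\sum_j\pi_j[f_j(2)-b_j(2)]$. Some hidden state $j$ therefore has
\begin{equation}
|f_j(2)-b_j(2)|\ge|T_{12}-T_{21}|/\pi_H .
\end{equation}
A single hidden state would give $\det\bm N=0$. With two, Eq.~\ref{eq:N} gives $\det\bm N\le(n_{13}+n_{23})(n_{14}+n_{24})$, and each factor is at most $\nu_H$. Hence, the rate $m_j$ of visits to $H$ that pass through $j$ is at least $\det\bm N/\nu_H$.

The mean time spent in $j$ after first reaching it does not depend on the origin of the visit. The visits through $j$ therefore go from $I$ to $K$ at the rate $m_jb_j(I)f_j(K)$.

Cut the trajectory whenever it arrives at $1$ or $2$. The resulting paths have the same forward-to-reverse ratio as in Appendix~\ref{app:A}, and each jump belongs to exactly one path. The path sum in Eq.~\ref{eq:paths} thus again equals $\stot$, and each pair $\gamma,\bar\gamma$ contributes a nonnegative amount. Keep only the paths from $1$ to $2$ through $j$ and their reverses. The log-sum inequality and Eq.~\ref{eq:quad} give
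\begin{equation}
\stot\ge2m_j[f_j(2)-b_j(2)]^2,
\end{equation}
which proves Eq.~\ref{eq:gap}.

\subsection{Five hidden states}

Keep $\pi_1$, $\pi_2$, and the direct link, and use five hidden states with no transitions between them. The state $h_{12}$ has mass rates $\xi(1-\xi)$ along $1\to h_{12}\to2$ and $\xi^2$ in the reverse direction. The state $h_{21}$ is its mirror image. Their currents cancel at $1$ and $2$, and together they contribute a symmetric matrix of order $\xi$ to $\bm N$.

For small $\xi$, the remainder $\bm N'$ is symmetric, with positive entries and a positive determinant. Choose $v_1,v_2>0$ with $v_1v_2=N'_{12}$ and $v_1^2/v_2^2=N'_{11}/N'_{22}$. Then $N'_{II}-v_I^2>0$. Connect a state $h_0$ to each $I$ with mass rate $v_I(v_1+v_2)$ in both directions. Connect a state $h_{II}$ only to $I$, with mass rate $N'_{II}-v_I^2$ in both directions. This reproduces $\bm N$, and hence its row and column sums $n_{IH}$ and $n_{HK}$.

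Give $h_0$ the probability $\xi\pi_H$. As $\xi\to0$, the matrix $\bm b\bm f^T$ of $h_{IK}$ tends to the matrix with a single unit entry at $(I,K)$. For small $\xi$, Eq.~\ref{eq:T} therefore has a unique solution for the other four probabilities, which tends to $T_{IK}>0$. The five probabilities sum to $\sum_{I,K}T_{IK}=\pi_H$. The remaining statistics, through the Markovian states $1$ and $2$, are fixed by $\pi_I$ and $n_{IJ}$. The EPR is
\begin{equation}
\stot=4\xi(1-2\xi)\log\frac{1-\xi}{\xi}\to0 .
\end{equation}

\subsection{The 4-state system}

The system of Ref.~\cite{nitzan2023} has $w_{13}=w_{31}=0$, and all its other rates are positive. At stalling, $n_{12}=n_{21}$, and conservation at state $1$ gives $N_{12}=N_{21}>0$. Since $f_3(1)=f_4(1)w_{34}/\lambda_3$, Eq.~\ref{eq:N} gives
\begin{equation}
\det\bm N=n_{14}n_{23}\,(1-w_{34}/\lambda_3)\,f_4(1)>0 .
\end{equation}

The transforms $\tilde\psi_{1H2}(s)$ and $\tilde\psi_{2H1}(s)$ share the denominator $(s+\lambda_3)(s+\lambda_4)-w_{34}w_{43}$. Their numerators are proportional to $s+\lambda_3+w_{43}w_{32}/w_{42}$ and $s+\lambda_3+w_{23}w_{34}/w_{24}$, respectively. The two mean waiting times agree only if the last terms agree. For the rates of Ref.~\cite{nitzan2023}, these terms are $0.04\,\text{s}^{-1}$ and $18750\,\text{s}^{-1}$, so $T_{12}\ne T_{21}$.

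\end{document}
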